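\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\F}{\mathbb{F}}
\newcommand{\GO}{\mathrm{GO}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{An elementary bound for the proportion of\\ non-degenerate complementary subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be an orthogonal, symplectic or hermitian space over a finite field $\F$. Glasby, Ihringer and Mattheus proved that, with one exception, two random non-degenerate subspaces of complementary dimensions (even, in the orthogonal case) meet trivially with probability at least $1-\frac{3}{2|\F|}$. We give a short proof of their theorem, with the same constants and for all fields. We keep a tangent subspace of one of the two spaces fixed, choose the rest of that space afresh, and apply a union bound to the tangent subspace alone. No eigenvalues, characters or computer calculations are needed.
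\end{abstract}

\section{Introduction}

This paper gives a proof by linear algebra of an estimate that is used to analyse recognition algorithms for finite classical groups. We refer to \cite{GIM,GNP,GNP2} for the algorithmic background.

Let $V$ be a space of dimension $d=e_1+e_2$ over a finite field $\F$, where $e_1,e_2\ge1$, and suppose that $V$ carries a non-degenerate quadratic, symplectic or hermitian form. Write $Y_i$ for the set of non-degenerate $e_i$-subspaces of $V$. In the orthogonal case $e_1$ and $e_2$ are even, $V$ has type $\eps\in\{-,+\}$, and $Y_i$ contains only the subspaces of one chosen type $\sigma_i\in\{-,+\}$. The quantity to be estimated is
\[
 \rho=\frac{|\{(S_1,S_2)\in Y_1\times Y_2: S_1\cap S_2=0\}|}{|Y_1|\,|Y_2|}.
\]
We prove the following result, which is due to Glasby, Ihringer and Mattheus \cite[Theorem~1.1]{GIM}.

\begin{Theorem}\label{T:main}
For each line of Table~\ref{tab} we have $\rho\ge1-\frac{c}{|\F|}$. In particular, $\rho\ge 1-\frac{3}{2|\F|}$ unless $(e_1,e_2,q)=(1,1,2)$.
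\end{Theorem}

\begin{table}[ht]
\centering
\caption{The constants in Theorem~\ref{T:main}}\label{tab}
\medskip
\begin{tabular}{llll}
\toprule
form & $\F$ & conditions & $c$\\
\midrule
orthogonal & $\F_q$ & $e_1,e_2$ even; any $\eps,\sigma_1,\sigma_2$ & $3/2$\\
symplectic & $\F_q$ & $e_1,e_2$ even & $10/7$\\
hermitian & $\F_{q^2}$ & $(e_1,e_2,q)\ne(1,1,2)$ & $3/2$\\
hermitian & $\F_{q^2}$ & $(e_1,e_2,q)=(1,1,2)$ & $2$\\
\bottomrule
\end{tabular}
\end{table}

The refinement $c=1.26$ for hermitian spaces with $e_1,e_2\ge2$, given in \cite[Theorem~5.2]{GIM}, is recovered in Remark~\ref{R:126}.

\subsection{Tangent subspaces}

Throughout, $f=|\F|$ and $\omega_f(k)=\prod_{i=1}^k(1-f^{-i})$. In probability statements, $S_1$ is a uniformly random member of $Y_1$.

A fixed $S_2\in Y_2$ shares, on average, about $1/(f-1)$ of its $1$-subspaces with $S_1$. A union bound over these is therefore of little use when $f=2$. The next result lets us replace $S_2$ by a subspace $T$ of codimension $k$, the tangent subspace along a totally singular $k$-subspace. This divides the average by about $f^k$.

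\begin{Proposition}\label{P:tangent}
Let $M$ be a totally singular $k$-subspace of some $S_2\in Y_2$, and put $T=S_2\cap M^\perp$. Then $\dim T=e_2-k$ and
\[
 \rho\ge\omega_f(k)\,\Pr[S_1\cap T=0].
\]
\end{Proposition}

We shall only need $k\le3$. In most cases the following crude consequence suffices.

\begin{Proposition}\label{P:union}
Put $\kappa=f^{e_2}\max_{v\ne0}\Pr[v\in S_1]$. If the members of $Y_2$ have Witt index at least $k$, then
\begin{equation}\label{E:k}
 \rho\ge\omega_f(k)\left(1-\kappa\,\frac{f^{-k}-f^{-e_2}}{f-1}\right).
\end{equation}
For $k=1$ this reads
\begin{equation}\label{E:1}
 f(1-\rho)\le 1+\kappa\,(f^{-1}-f^{-e_2}).
\end{equation}
\end{Proposition}

\subsection{Earlier proofs and outline of the paper}

The first bounds of the form $1-c/|\F|$ are due to Glasby, Niemeyer and Praeger \cite{GNP}. Their constants are $43/16$, $5/3$ and $9/5$ in the first three lines of Table~\ref{tab}, and orthogonal spaces over $\F_2$ are excluded. The proof of Theorem~\ref{T:main} in \cite{GIM} finds the spectrum of a bipartite $q$-Kneser graph from characters of the symmetric group, and then applies the expander mixing lemma. It checks ranges of small parameters by computer, and settles seven orthogonal parameter sets by machine enumeration. Later, De Boeck and Van de Voorde obtained exact formulae for $\rho$ in the symplectic and hermitian cases \cite{DV1}, and in the orthogonal case for odd $q$ \cite{DV2}. Their formulae give more information than our bounds do, but they take long calculations to establish and do not cover orthogonal spaces of even characteristic.

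Our union bound over $1$-subspaces, its evaluation by double counting, and the idea of correcting it by inclusion--exclusion all come from \cite{GNP}. So does the calculation for hermitian spaces with $e_2=1$. The ingredient that we add is Proposition~\ref{P:tangent}. We assume no result from the papers just cited. In particular, we neither use nor reprove the bound for arbitrary families of subspaces in \cite[Proposition~1.3]{GIM}.

Proposition~\ref{P:tangent} is proved in Section~\ref{S:compl}. In Section~\ref{S:union} we deduce Proposition~\ref{P:union} and estimate~$\kappa$. Theorem~\ref{T:main} is proved in Sections~\ref{S:O} and~\ref{S:SpU}, and Section~\ref{S:future} mentions possible extensions.

\section{Complements}\label{S:compl}

We use the following textbook facts, see \cite{Taylor}. A non-degenerate symplectic or hermitian $n$-space is determined up to isometry by $n$. Its Witt index, the largest dimension of a totally singular subspace, is $\lfloor n/2\rfloor$. (For these forms, singular means isotropic.) A non-degenerate orthogonal $2m$-space is an orthogonal sum of hyperbolic planes, of type $+$, and anisotropic planes, of type~$-$. Here a plane is a $2$-space, and types are identified with $\pm1$ and multiply over orthogonal sums. Such a space is determined by $m$ and its type. Its Witt index is $m$ for type $+$ and $m-1$ for type~$-$. Finally, Witt's theorem states that every isometry between subspaces of $V$ extends to an element of the isometry group $G$ of $V$. Thus $Y_1$ and $Y_2$ are $G$-orbits.

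\begin{Lemma}\label{L:ext}
Let $S_2,M,T$ be as in Proposition~\ref{P:tangent}. Then $\dim T=e_2-k$, and the set
\[
 \mathcal{E}=\{S\le V: S\cap M^\perp=T,\ S+M^\perp=V\}
\]
satisfies $S_2\in\mathcal{E}\subseteq Y_2$.
\end{Lemma}

\begin{proof}
As $S_2$ is non-degenerate and $M\le M^\perp$, the space $T$ has dimension $e_2-k$ and radical $M$. Write $T=M\perp R$ with $R$ non-degenerate. Since $M^\perp$ has codimension $k$ in $V$, we have $S_2\in\mathcal{E}$, and every $S\in\mathcal{E}$ has dimension $e_2$.

A vector in the radical of $S\in\mathcal{E}$ lies in $S\cap M^\perp=T$, and hence in the radical $M$ of $T$. It is then perpendicular to $S+M^\perp=V$, so it is zero. Thus $S$ is non-degenerate.

In the orthogonal case, $S\cap R^\perp$ is a non-degenerate $2k$-space containing $M$, so it has type $+$. Therefore every member of $\mathcal{E}$, including $S_2$, has the same type as $R$.
\end{proof}

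The next lemma is a variant of the usual count of invertible matrices. For common complements of larger families of subspaces, see \cite{GR}.

\begin{Lemma}\label{L:compl}
Let $H$ and $N$ be subspaces of codimension $k$ in a finite $\F$-space $W$. A uniformly random complement of $N$ is a complement of $H$ with probability at least $\omega_f(k)$.
\end{Lemma}

\begin{proof}
For $i=0,\dots,k-1$ in turn, choose $v_{i+1}$ uniformly outside $N_i=N+\langle v_1,\dots,v_i\rangle$. Then $\langle v_1,\dots,v_k\rangle$ is a uniformly random complement of $N$. Suppose that $H_i=H+\langle v_1,\dots,v_i\rangle$ has codimension $j=k-i$. As $N_i$ has codimension $j$, we have $|H_i\cap N_i|\ge f^{-j}|H_i|$. Hence $v_{i+1}$ falls in $H_i$ with probability
\[
 \frac{|H_i\setminus N_i|}{|W\setminus N_i|}\le\frac{(1-f^{-j})|H_i|}{(1-f^{-j})|W|}=f^{-j}.
\]
So $H_k=W$ with probability at least $\prod_{j=1}^k(1-f^{-j})$.
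\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:tangent}]
Since $G$ preserves $Y_1$ and is transitive on $Y_2$, we have $\Pr[S_1\cap S=0]=\rho$ for each $S\in Y_2$. By Lemma~\ref{L:ext}, this remains true if $S$ is chosen uniformly from $\mathcal{E}$, independently of~$S_1$.

Now fix $S_1$ with $S_1\cap T=0$. In $W=V/T$, both $H=(S_1+T)/T$ and $N=M^\perp/T$ have codimension $k$, and $S/T$ is a uniformly random complement of $N$. By Lemma~\ref{L:compl}, with probability at least $\omega_f(k)$ we have $S_1+S=V$, that is, $S_1\cap S=0$.
\end{proof}

\section{The Union Bound}\label{S:union}

\begin{proof}[Proof of Proposition~\ref{P:union}]
The space $T$ has $(f^{e_2-k}-1)/(f-1)$ subspaces of dimension $1$, and each lies in $S_1$ with probability at most $\kappa f^{-e_2}$. Apply Proposition~\ref{P:tangent}.
\end{proof}

In the rest of this section $V$ is orthogonal or hermitian. For a non-degenerate subspace $U$, put $\xi(U)=\sigma q^{-m}$ if $U$ is orthogonal of dimension $2m$ and type $\sigma$, and $\xi(U)=(-q)^{-n}$ if $U$ is hermitian of dimension $n$. In both cases $|U|=\xi(U)^{-2}$. Write
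\[
 x=\xi(S_1),\qquad z=\xi(V),\qquad \phi(t)=(1-t)(1+qt).
\]
The quadratic $\phi$ is increasing for $t\le\frac14$, and its maximum value is $(q+1)^2/(4q)$.

\begin{Lemma}\label{L:prob}
A given non-singular vector and a given non-zero singular vector lie in $S_1$ with respective probabilities
\[
 p_n=f^{-e_2}\,\frac{1-x}{1-z}\qquad\text{and}\qquad p_s=f^{-e_2}\,\frac{\phi(x)}{\phi(z)}.
\]
In the orthogonal case, a given anisotropic plane lies in $S_1$ with probability
\[
 p_a=q^{-2e_2}\,\frac{(1-x)(1-qx)}{(1-z)(1-qz)}.
\]
\end{Lemma}

\begin{proof}
All members of a $G$-orbit of vectors or planes lie in $S_1$ with the same probability. This probability is therefore the fraction of the orbit that $S_1$ contains.

Let $Q\colon V\to\F_q$ be the quadratic form, or the map $v\mapsto(v,v)$ in the hermitian case. By Witt's theorem, the orbits on non-zero vectors are the level sets of $Q$. On a non-degenerate subspace $U$ with $\xi=\xi(U)$, the values of $Q$ have distribution $\xi\delta+(1-\xi)\mu$, where $\delta$ is the point mass at $0$ and $\mu$ is uniform on $\F_q$. Indeed, each non-zero value is taken $q-1$ times on a hyperbolic plane, and $q+1$ times on an anisotropic plane or a hermitian $1$-space. Orthogonal sums convolve the distributions, and this multiplies the parameters $\xi$. Thus $Q$ takes each non-zero value $|U|(1-\xi)/q$ times on $U$, and the number of non-zero singular vectors in $U$ is
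\[
 |U|\bigl(1+(q-1)\xi\bigr)/q-1=|U|\,\phi(\xi)/q.
\]
Comparing $U=S_1$ with $U=V$ gives $p_n$ and $p_s$.

The anisotropic planes also form one orbit. By \cite[p.~141]{Taylor} we have $|\GO^\sigma_{2m}(q)|=2q^{m(m-1)}(q^m-\sigma)\prod_{i=1}^{m-1}(q^{2i}-1)$. Hence, if $U$ has dimension $2m\ge4$ and type $\sigma$, the number of anisotropic planes in $U$ is
\[
 \frac{|\GO^\sigma_{2m}(q)|}{|\GO^-_2(q)|\,|\GO^{-\sigma}_{2m-2}(q)|}
 =\frac{q^{2m-2}(q^m-\sigma)(q^{m-1}-\sigma)}{2(q+1)}
 =\frac{|U|^2(1-\xi)(1-q\xi)}{2q^3(q+1)}.
\]
The last two expressions are also correct for $m=1$. This gives $p_a$.
\end{proof}

\begin{Corollary}\label{C:kappa}
If $V$ is orthogonal with $e_1,e_2\ge4$, or hermitian with $e_1,e_2\ge2$, then $\kappa\le\frac43$.
\end{Corollary}

\begin{proof}
Here $|x|\le q^{-2}$ and $|z|\le q^{-4}$, so
\[
 \frac{1-x}{1-z}\le\frac{1+q^{-2}}{1-q^{-4}}=\frac{q^2}{q^2-1}\le\frac43,\qquad
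 \frac{\phi(x)}{\phi(z)}\le\frac{(1-q^{-2})(1+q^{-1})}{(1+q^{-4})(1-q^{-3})}<\frac{(q+1)^2}{q^2+q+1}\le\frac43.\qedhere
\]
\end{proof}

\section{Proof in the orthogonal case}\label{S:O}

\begin{Theorem}\label{T:O}
If $V$ is orthogonal over $\F_q$ and $e_1,e_2$ are even, then $\rho\ge1-\frac{3}{2q}$ for all $\eps,\sigma_1,\sigma_2$.
\end{Theorem}

\begin{proof}
Being complementary is preserved by swapping two subspaces, and by replacing both with their perpendicular spaces. So, without changing $\rho$, we may let any one of $S_1,S_2,S_1^\perp,S_2^\perp$ play the role of $S_2$.

\medskip\noindent
\emph{Case 1: $e_1,e_2\ge4$.} Here $\kappa\le\frac43$ by Corollary~\ref{C:kappa}. If $q\ge3$, then \eqref{E:1} gives $q(1-\rho)\le1+\frac49<\frac32$. If $q=2$ and one of the four spaces has Witt index at least $2$, then \eqref{E:k} with $k=2$ gives
\[
 \rho\ge\tfrac38\left(1-\tfrac43\cdot\tfrac14\right)=\tfrac14,
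\]
as required.

Otherwise $q=2$ and all four spaces have dimension $4$ and type $-$. Then $x=-\frac14$ and $z=\frac1{16}$, so $(p_s,p_n,p_a)=(\frac1{27},\frac1{12},\frac1{112})$. Take $k=1$ in Proposition~\ref{P:tangent}. The space $T$ is the orthogonal sum of $M$ and an anisotropic plane. It contains one non-zero singular vector, six non-singular vectors and four anisotropic planes. Let $n$ and $a$ count the non-zero vectors and the anisotropic planes in $S_1\cap T$. If $S_1\cap T\ne0$, then $(n,a)$ is $(1,0)$, $(3,0)$, $(3,1)$ or $(7,4)$, so $n-\frac32a\ge1$. Taking expectations,
\[
 \Pr[S_1\cap T\ne0]\le p_s+6p_n-6p_a=\tfrac1{27}+\tfrac12-\tfrac3{56}<\tfrac12.
\]
Hence $\rho\ge\frac12\cdot\frac12=\frac14$.

\medskip\noindent
\emph{Case 2: one of the four spaces is a hyperbolic plane.} Let it be $S_2$, and take $k=1$ in Proposition~\ref{P:tangent}. Then $T=M$, so $\rho\ge(1-q^{-1})(1-p_s)$. Since $|z|\le q^{-2}$,
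\[
 p_s\le q^{-2}\,\frac{(q+1)^2/(4q)}{\phi(-q^{-2})}=\frac{(q+1)^2}{4(q^2+1)(q-1)}\le\frac1{2(q-1)}.
\]
Therefore $\rho\ge1-\frac1q-\frac1{2q}$.

\medskip\noindent
\emph{Case 3: neither of the above.} We may assume that $e_2=2$, and then $S_2$ and $S_1^\perp$ are anisotropic planes. Put $t=\eps q^{-e_1/2}$, so that $x=-t$ and $z=t/q$. The space $S_1$ contains none, one or all of the $q+1$ one-dimensional subspaces of $S_2$. Hence $1-\rho=(q+1)p_n-qp_a$, that is,
\[
 q(1-\rho)=\frac{1+t}{q-t}\left(q+1-\frac{1+qt}{q(1-t)}\right).
\]
Clearing denominators and putting $s=1-qt\ge0$, we obtain
\begin{align*}
 2q^2(q-t)(1-t)\left(\tfrac32-q(1-\rho)\right)
 &=q^3-2q^2+2q-(3q^2+q-2)\,qt+(2q+7)(qt)^2\\
 &=(q+1)(q-3)^2+(3q^2-3q-16)s+(2q+7)s^2.
\end{align*}
For $q\ge3$ all three terms in the last line are non-negative. For $q=2$ their sum is $3-10s+11s^2$, which is positive because its discriminant is negative. Thus $q(1-\rho)\le\frac32$.
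\end{proof}

Equality holds in Case~3 when $q=3$ and $s=0$, that is, for anisotropic planes in a $4$-space of type $+$ over $\F_3$. So the constant in Theorem~\ref{T:O} cannot be lowered.

\section{Proof in the symplectic and unitary cases}\label{S:SpU}

\begin{Theorem}\label{T:Sp}
If $V$ is symplectic over $\F_q$, then $\rho\ge1-\frac{10}{7q}$.
\end{Theorem}

\begin{proof}
As $G$ is transitive on non-zero vectors, $\kappa=q^{e_2}(q^{e_1}-1)/(q^d-1)<1$. For $q\ge3$, inequality \eqref{E:1} gives $q(1-\rho)\le\frac43<\frac{10}7$. For $q=2$ we need $\rho\ge\frac27$. Apply \eqref{E:k} with $k=\min\{e_2/2,3\}$. According as $e_2=2$, $e_2=4$ or $e_2\ge6$, we find that $\rho$ is at least
\[
 \frac12\cdot\frac34,\qquad \frac38\cdot\frac{13}{16}\qquad\text{or}\qquad\frac{21}{64}\cdot\frac78.
\]
The smallest of these is $\frac{147}{512}>\frac27$.
\end{proof}

\begin{Theorem}\label{T:U}
If $V$ is hermitian over $\F_{q^2}$, then $\rho\ge1-\frac{3}{2q^2}$, except that $\rho=1-\frac2{q^2}$ when $(e_1,e_2,q)=(1,1,2)$.
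\end{Theorem}

\begin{proof}
If $e_1,e_2\ge2$, then \eqref{E:1} and Corollary~\ref{C:kappa} give $q^2(1-\rho)\le1+\frac4{3q^2}\le\frac43$. Otherwise we may assume that $e_2=1$. Then $1-\rho=p_n$, so $q^2(1-\rho)=(1-x)/(1-z)$. This equals $2$ if $(e_1,q)=(1,2)$. In every other case $x\ge-\frac13$ and $z\le\frac19$, so it is at most $\frac43\cdot\frac98=\frac32$.
\end{proof}

Theorems~\ref{T:O}, \ref{T:Sp} and~\ref{T:U} together prove Theorem~\ref{T:main}.

\begin{Remark}\label{R:126}
The same inequalities give $q^2(1-\rho)\le1.26$ for hermitian spaces with $e_1,e_2\ge2$. If $q\ge3$ or $e_2=2$, then \eqref{E:1} with $\kappa\le\frac43$ yields $q^2(1-\rho)\le\frac54$. By symmetry, it remains to show that $\rho\ge0.685$ when $q=2$ and $3\le e_1\le e_2$. Here $-\frac18\le x\le\frac1{16}$ and $|z|\le\frac1{64}$. Thus $\frac{1-x}{1-z}\le\frac87$ and $\frac{\phi(x)}{\phi(z)}\le\frac{135}{128}\cdot\frac{32}{31}<\frac87$, so $\kappa\le\frac87$. If $e_2\ge4$, then \eqref{E:k} with $k=2$ gives $\rho\ge\frac{45}{64}\cdot\frac{41}{42}>0.686$. If $e_1=e_2=3$, take $k=1$ in Proposition~\ref{P:tangent}. Then $T$ has one singular and four non-singular $1$-subspaces, and $(p_s,p_n)=(\frac1{77},\frac1{56})$. Hence $\rho\ge\frac34(1-\frac1{77}-\frac4{56})>0.686$.
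\end{Remark}

\section{Future Work}\label{S:future}

The proof of Proposition~\ref{P:tangent} works for any non-empty $G$-invariant set $Y_1$ of $e_1$-subspaces, so it can also be applied to orbits of degenerate subspaces. In the problem with $e_1+e_2<\dim V$, studied in \cite{DV1,DV2,GNP2}, one requires in addition that $S_1+S_2$ be non-degenerate. Lemma~\ref{L:ext} remains valid in that setting. It would be interesting to know whether averaging over $\mathcal{E}$ gives short proofs there too.

\begin{thebibliography}{9}

\bibitem{DV1}
M.~De Boeck and G.~Van de Voorde, Anzahl theorems for trivially intersecting subspaces generating a non-singular subspace I: symplectic and hermitian forms, \emph{Linear Algebra Appl.} (2024); arXiv:2407.07486.

\bibitem{DV2}
M.~De Boeck and G.~Van de Voorde, Anzahl theorems for disjoint subspaces generating a non-degenerate subspace II: quadratic forms, arXiv:2409.12312.

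\bibitem{GIM}
S.P.~Glasby, F.~Ihringer and S.~Mattheus, The proportion of non-degenerate complementary subspaces in classical spaces, \emph{Des. Codes Cryptogr.} \textbf{91} (2023), 2879--2891; arXiv:2207.04678.

\bibitem{GNP}
S.P.~Glasby, A.C.~Niemeyer and C.E.~Praeger, The probability of spanning a classical space by two non-degenerate subspaces of complementary dimensions, \emph{Finite Fields Appl.} (2022); arXiv:2109.10015.

\bibitem{GNP2}
S.P.~Glasby, A.C.~Niemeyer and C.E.~Praeger, Random generation of direct sums of finite non-degenerate subspaces, \emph{Linear Algebra Appl.} (2022); arXiv:2111.02198.

\bibitem{GR}
A.~Gruica and A.~Ravagnani, Common complements of linear subspaces and the sparseness of MRD codes, arXiv:2011.02993.

\bibitem{Taylor}
D.E.~Taylor, \emph{The Geometry of the Classical Groups}, Heldermann, Berlin, 1992.

\end{thebibliography}

\end{document}
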